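\documentclass{amsart}
\usepackage{amssymb}
\usepackage{euscript}
\usepackage{hyperref}

\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\arabic{section}\alph{subsection}}
\renewcommand{\subsection}[1]{\medskip\noindent\refstepcounter{subsection}{\bf (\thesubsection) #1.}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{properties}[theorem]{Properties}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\scrC}{\EuScript C}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\MC}{\mathit{MC}}

\title{Formal groups and rotational symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
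Seidel attached a formal group to every closed monotone symplectic manifold, and showed that in characteristic $p$, the leading term of its $p$-th power map is a quantum Steenrod operation. We give a short proof of both results. The $p$-th power can be read off from a cylinder carrying $p$ parallel lines. Rotating the cylinder cancels all contributions except those near a single configuration, and that configuration is the curve which defines the Steenrod operation.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the main theorem of \cite{seidel}, which relates two constructions in genus zero Gromov--Witten theory. One is a group law on Maurer--Cartan elements, the other a cohomology operation defined by a curve with cyclic symmetry. We describe the group law in a way which makes that symmetry visible, and obtain the theorem by counting orbits.

\subsection{The statements}
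Let $X$ be a closed symplectic manifold with $[\omega] = \kappa\, c_1(X)$, $\kappa>0$. Let $(\scrC,\mu)$ be its Floer complex over $\bZ$, with the $\bZ/2$-graded quantum $A_\infty$-structure. Coefficients will be taken in an \emph{adic ring}, meaning a non-unital commutative ring $N$ with $N \cong \varprojlim N/N^l$. For $\gamma,\delta \in \scrC^{\mathrm{odd}} \otimes N$, put
\begin{equation}
F(\gamma) = \sum_{n \geq 1} \mu^n(\gamma^{\otimes n}), \qquad
\mu^1_{\gamma,\delta}(x) = \sum_{a,b \geq 0} \mu^{a+b+1}(\gamma^{\otimes a} \otimes x \otimes \delta^{\otimes b}).
\end{equation}
One calls $\gamma$ a \emph{Maurer--Cartan element} if $F(\gamma) = 0$. Two such elements are \emph{equivalent} if
\begin{equation} \label{eq:equivalence}
\gamma - \delta = \mu^1_{\gamma,\delta}(h) \quad \text{for some } h \in \scrC^{\mathrm{even}} \otimes N.
\end{equation}
The set of equivalence classes is $\MC(X;N)$. For $N^2 = 0$ it is $H^{\mathrm{odd}}(X;N)$. Using colored multiplihedra, Seidel defines a product $\gamma_1 \bullet \gamma_2$, which we recall in \eqref{eq:bullet}. The first result is \cite[Proposition 1.5]{seidel}.

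\begin{proposition} \label{th:group}
The product $\bullet$ makes $\MC(X;N)$ into a group, functorially in $N$. Up to canonical isomorphism, this group is independent of the auxiliary choices.
\end{proposition}

Now fix a prime $p$, and write $m = (p-1)/2$. The quantum Steenrod operation \cite{fukaya97, wilkins, seidel-wilkins} is a map $\mathit{QSt}_p: H^*(X;\bF_p) \rightarrow H^*(X;\bF_p)[t,\theta]$, where $|t| = 2$ and $|\theta| = 1$. For $x$ of odd degree, set
\begin{equation} \label{eq:xi}
Q\Xi_p(x) = \begin{cases}
\text{coefficient of $\theta$ in } \mathit{QSt}_2(x) & p = 2, \\
(m!)^{-1} \cdot \big(\text{coefficient of $t^m$ in } \mathit{QSt}_p(x)\big) & p>2.
\end{cases}
\end{equation}
The main result is \cite[Theorem 1.9]{seidel}, with its commutative diagram written out on elements.

\begin{theorem} \label{th:main}
Let $N = q\bF_p[q]/q^{p+1}$, and let $\gamma = qc + O(q^2)$ be a Maurer--Cartan element. If $y$ is a cocycle representing $Q\Xi_p([c])$, then the $p$-th power of $[\gamma]$ in $\MC(X;N)$ is $[q^p y]$.
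\end{theorem}

\subsection{Background and method}
In \cite{seidel}, associativity is proved by means of strip-shrinking spaces. The $p$-th power is then expressed by a cycle in unordered configuration space. That cycle is identified through Cohen's computation \cite{cohen}, and related to $\mathit{QSt}_p$ through the equivariant cohomology of the moduli space of smooth rational curves. There is a counterpart for brace algebras \cite{gerstenhaber-voronov, tourtchine}. To apply it to $X$, one would need a chain level $E_2$-structure on Floer cochains (compare \cite{agv}), followed by the same topological comparison. None of these ingredients is used here.

Our description of the group law is due to Fukaya \cite{fukaya17}, and rests on spaces introduced by Ma'u \cite{mau}. One draws rays in $\bC^*$ and labels them with Maurer--Cartan elements. This deforms the Floer differential, and the product of the labels is declared to be trivial if the unit survives the deformation. The approach is outlined without proofs in \cite[Section 8]{seidel}, and Sections \ref{sec:lines}--\ref{sec:group} below work out a version of it. The outline leaves two questions open: whether the resulting product agrees with $\bullet$ (a strategy, different from ours, is suggested there), and whether it gives easier access to Theorem \ref{th:main}. Our contribution is to answer both. For the first, we bend two rays so that they become parallel at infinity. For the second, we take $p$ equally spaced rays and rotate them.

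Cancellation in $\bZ/p$-orbits and the representation $\bR^p/\bR$ also occur in \cite[Section 6]{seidel}. There, the cyclic group permutes the boundary faces of a parameter space, whereas here it acts on the whole family of surfaces. Rotations of cylinders with marked points are used for a different problem, that of $p$-curvature, in \cite{seidel26}.

\subsection{Structure of the paper}
Section \ref{sec:lines} sets up the deformed complexes, and Section \ref{sec:group} derives the group law. Section \ref{sec:mww} identifies it with $\bullet$, which proves Proposition \ref{th:group}. Theorem \ref{th:main} is proved in Section \ref{sec:power}. Signs are checked in Section \ref{sec:signs}. We take for granted the standard analysis of pseudo-holomorphic curves in monotone manifolds (summarized in Properties \ref{th:floer}), the PSS isomorphism, and the corner structure of associahedra and multiplihedra. From \cite{seidel} we use only definitions. Its results on commutativity and its examples are not revisited.

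\section{Lines in the plane} \label{sec:lines}

This section associates operations on $\scrC$ to collections of labeled lines in the plane. All parameter spaces in it are manifolds with corners in the ordinary sense.

\subsection{Floer-theoretic input}
We work in the setting of \cite[Sections 7a--7c]{seidel}. Take a $C^2$-small Morse function $H$ with $\max H - \min H < \kappa$, and a generic compatible almost complex structure $J$, such that all Floer trajectories of index $\leq 1$ are regular Morse trajectories \cite{hofer-salamon, fhs}. The Floer complex $(\scrC,d)$ is free and finitely generated. We identify its cohomology with $H^*(X)$ by the PSS isomorphism \cite{pss}.

Our surfaces are complements of finite subsets of $\bC$. The missing points are inputs, and $\infty$ is the output. A \emph{Floer datum} consists of cylindrical ends, a family of compatible almost complex structures, and an inhomogeneous term, such that the Cauchy--Riemann equation reduces to Floer's equation on the ends. Because $(H,J)$ is time-independent and its orbits are constant, the ends are only specified up to rotation. The space of Floer data on a given surface is contractible.

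Consider a family of surfaces over a compact oriented manifold with corners $P$. Along $\partial P$ the surfaces may break into several components, and Floer data have to be compatible with gluing. Call the data \emph{regular} if, over each open stratum, the parametrized moduli spaces of expected dimension $\leq 1$ are cut out transversally. Counting isolated solutions then gives a map $o_P: \scrC^{\otimes n} \rightarrow \scrC$ of degree $\dim(P)$ mod $2$, where $n$ is the number of inputs. The following facts are standard; see \cite{pss, mcduff-salamon}, and \cite[Sections 9 and 12]{seidel-book} for the handling of families and orientations. Sphere bubbles do not interfere, since each of them takes away at least $2$ from the index.

\begin{properties} \label{th:floer}
(i) Regular Floer data on $\partial P$, consistent at the corners, extend to regular data on $P$.

(ii) With the outward-normal-first orientation of the boundary,
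\begin{equation} \label{eq:stokes}
d \circ o_P = o_{\partial P} + (-1)^{\dim(P)}\, o_P \circ d.
\end{equation}

(iii) A face $P' \times P''$, on which the output of the second family is attached to an input of the first, contributes the corresponding composition of $o_{P'}$ and $o_{P''}$, with Koszul signs.

(iv) Isomorphic families with Floer data give the same operation. Reordering the inputs results in the Koszul sign.

(v) A single surface with no inputs gives a cocycle $e$ representing the unit. With one input it gives a map homotopic to the identity, and with two inputs a chain map inducing the quantum product. Multiplication by $e$ is homotopic to the identity.
\end{properties}

The associahedron $S_n$, $n \geq 2$, compactifies the space of $s_1 < \cdots < s_n$ in $\bR \subset \bC$ modulo translation and dilation. It is oriented so that $\bR^n = (\text{translation}) \times (\text{dilation}) \times S_n$. We fix regular Floer data on the associahedra, by induction on $n$. The quantum $A_\infty$-structure is given by $\mu^1 = -d$ and
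\begin{equation} \label{eq:mu}
\mu^n(x_1,\dots,x_n) = (-1)^{(n-1)|x_1| + (n-2)|x_2| + \cdots + |x_{n-1}|}\, o_{S_n}(x_1,\dots,x_n).
\end{equation}
When all inputs are odd, the sign is $\epsilon(n) = (-1)^{n(n-1)/2}$.

\subsection{Parameter spaces} \label{subsec:spaces}
A \emph{radial diagram} $\Lambda$ is a finite collection of distinct rays $\bR^{>0} e^{i\vartheta} \subset \bC^*$, each oriented inwards or outwards. More generally, a \emph{diagram} $\Gamma$ consists of a finite set $Z \subset \bC$ of inputs, and finitely many disjoint properly embedded oriented lines in $\bC \setminus Z$. We require that near each $z \in Z$ it is the translate of a radial diagram $\Lambda_z$, and that near $\infty$ it agrees with a radial diagram $\Lambda_\infty$.

Given a multi-index $\bn$, consider configurations of $n_k$ distinct points on the $k$-th line of $\Gamma$, for all $k$. These points are additional inputs of the surface. The configurations form an open cell $P_{\bn}^\circ$ of dimension $|\bn| = \sum n_k$. We orient it by listing the points in some order and using the orientations of the lines. For a radial diagram and $\bn \neq 0$, we also form the quotient $Q_{\bn}^\circ$ by the action $z \mapsto e^{-r}z$ of $r \in \bR$. It is oriented so that $P_{\bn}^\circ = \bR \times Q_{\bn}^\circ$.

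Configurations can degenerate in two ways. First, points can escape to $Z \cup \{\infty\}$. On each end, they separate into groups whose logarithmic radii stay a bounded distance apart, and each group breaks off on a copy of the radial diagram for that end. Secondly, points can collide. Colliding points lie on the same line, so rescaling gives a configuration on its oriented tangent line, which is a point of an associahedron. Adding all such limits yields compactifications $P_{\bn}$ and $Q_{\bn}$. The latter are the spaces from \cite{mau}.

Each node of a limit can be smoothed with its own parameter $\lambda \geq 0$. In the first case one inserts a copy of the inner configuration dilated by $\lambda$, and in the second case one does the same in a coordinate along the line. The parameters are independent, and provide corner charts. The codimension one faces of $P_{\bn}$ are
\begin{equation} \label{eq:faces}
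P_{\bn'} \times S_j \;\; \text{(collision)}, \qquad
P_{\bn'} \times Q_{\bn''} \;\; \text{(at an input)}, \qquad
Q_{\bn''} \times P_{\bn'} \;\; \text{(at $\infty$)}.
\end{equation}
Those of $Q_{\bn}$ are $Q_{\bn'} \times S_j$ and $Q_{\bn'} \times Q_{\bn''}$. Using Property \ref{th:floer}(i) and induction on $|\bn|$, we choose regular Floer data, first on the $Q_{\bn}$ and then on the $P_{\bn}$. The factors $S_j$ always carry the data fixed before.

\subsection{Twisted complexes}
Put $R = \bZ \oplus N$. Label the $k$-th line by some $\gamma_k \in \scrC^{\mathrm{odd}} \otimes N$. Let $\gamma^{\bn}$ be the tensor product of the labels of all points, in the order used for the orientation. For a radial diagram $\Lambda$ and a diagram $\Gamma$, define $R$-linear maps
\begin{align}
\label{eq:d}
d_\Lambda x & = dx + \sum_{\bn \neq 0} \epsilon(|\bn|)\, o_{Q_{\bn}}(\gamma^{\bn} \otimes x), && x \in \scrC \otimes R, \\
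\label{eq:phi}
\Phi_\Gamma(x) & = \sum_{\bn} \epsilon(|\bn|)\, o_{P_{\bn}}(\gamma^{\bn} \otimes x), && x \in \scrC^{\otimes Z} \otimes R.
\end{align}
The sums converge $N$-adically. The order in which the points are listed is immaterial: a transposition changes both the orientation and the Koszul sign. A line labeled $0$ can be erased. A single point on an outward ray labeled $\delta$ contributes $-\delta \cdot x$ to \eqref{eq:d}, where the dot is a chain level quantum product. For an inward ray, the sign is $+$.

\begin{lemma} \label{th:twisted}
(i) If all labels are Maurer--Cartan elements, $\scrC_\Lambda = (\scrC \otimes R, d_\Lambda)$ is a complex, and $\Phi_\Gamma$ is a chain map $\bigotimes_{z \in Z} \scrC_{\Lambda_z} \rightarrow \scrC_{\Lambda_\infty}$.

(ii) Suppose that all labels of $\Lambda$ are Maurer--Cartan elements except for the label $\delta$ of one outward ray, and that $F(\delta) \equiv 0$ mod $N^l$. Then $d_\Lambda^2 x \equiv F(\delta) \cdot x$ mod $N^{l+1}$.
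\end{lemma}

\begin{proof}
Apply \eqref{eq:stokes} to each summand. A collision of $j$ points labeled $\gamma_k$ produces a single point labeled $\mu^j(\gamma_k^{\otimes j})$. The terms where $d$ acts on a label supply the case $j = 1$. The sum of these contributions therefore has $F(\gamma_k)$ inserted at one point. The remaining terms add up to $d_\Lambda^2$ in the case of \eqref{eq:d}, and to the commutator of $\Phi_\Gamma$ with the twisted differentials in the case of \eqref{eq:phi}; for the signs, see Section \ref{subsec:sign-faces}. This proves (i). In (ii), a term containing $F(\delta)$ and any further label vanishes mod $N^{l+1}$, which leaves $F(\delta) \cdot x$.
\end{proof}

\begin{example} \label{th:axis}
Let $\Lambda$ consist of the negative real axis, oriented inwards and labeled $\gamma$, and the positive real axis, oriented outwards and labeled $\delta$. Counting the origin as a point identifies $Q_{a,b}$ with $S_{a+b+1}$. If we use the Floer data from the associahedra, then $d_\Lambda = -\mu^1_{\gamma,\delta}$ (Section \ref{subsec:sign-axis}).
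\end{example}

\section{The group law} \label{sec:group}

A labeled radial diagram determines a cyclic word. We read the rays clockwise, writing $\gamma$ for an inward ray labeled $\gamma$, and $\bar\gamma$ for an outward one. Unless otherwise stated, the labels are Maurer--Cartan elements. We will single out the words which are to be relations, and construct the group from them.

\subsection{Trivial words}
Modulo $N$, every twisted complex reduces to $\scrC$.

\begin{definition}
$\scrC_\Lambda$ is \emph{trivial} if it contains an even cocycle whose reduction mod $N$ is cohomologous to $e$.
\end{definition}

\begin{lemma} \label{th:nakayama}
Suppose that an $R$-linear chain map between twisted complexes induces the identity on $H^*(X)$ after reduction mod $N$. Then it is a homotopy equivalence over $R$. In particular, its source is trivial if and only if its target is.
\end{lemma}

\begin{proof}
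Modulo $N$, the mapping cone is an acyclic complex of free abelian groups, hence contractible. Lift a contraction to an $R$-linear map $h$. Then $dh + hd$ is a nullhomotopic chain map congruent to the identity mod $N$. It is invertible because $N$ is complete, so the cone is contractible.
\end{proof}

\begin{lemma} \label{th:words}
(i) Triviality depends only on the word, up to cyclic permutation.

(ii) The word $\delta\bar\delta$ is trivial.

(iii) Let $u,v$ be words, and suppose that $u\bar\delta$ is trivial. Then $\delta v$ is trivial if and only if $uv$ is.
\end{lemma}

\begin{proof}
(i) Take two radial diagrams with the same cyclic word, each with any Floer data. They are the two ends of a diagram $\Gamma$ with $Z = \{0\}$. Lemma \ref{th:nakayama} applies to $\Phi_\Gamma$, by Property \ref{th:floer}(v).

(ii) Let $\Gamma$ be the real axis labeled $\delta$, with $Z = \emptyset$. Then $\Phi_\Gamma$ is the required cocycle.

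(iii) Take $Z = \{-1,1\}$, and a line from $-1$ to $1$ labeled $\delta$. Connect $-1$ to $\infty$ in the left half-plane by lines spelling $u$, and $1$ to $\infty$ in the right half-plane by lines spelling $v$. The words at $-1$, $1$, $\infty$ are $u\bar\delta$, $\delta v$, $uv$. At $-1$, insert a cocycle which shows that $u\bar\delta$ is trivial. This gives a chain map $\scrC_{\delta v} \rightarrow \scrC_{uv}$, which mod $N$ is multiplication by the unit. Now use Lemma \ref{th:nakayama}.
\end{proof}

The next statement corresponds to \cite[Lemma 2.7]{seidel}. Here it has a direct proof, without passing to strict units.

\begin{lemma} \label{th:equivalent}
The word $\gamma\bar\delta$ is trivial if and only if $\gamma$ and $\delta$ are equivalent.
\end{lemma}

\begin{proof}
Use the complexes from Example \ref{th:axis}. Write
\[
\mu^2_{\gamma,\delta,\delta}(x,x') = \sum_{a,b,c \geq 0} \mu^{a+b+c+2}(\gamma^{\otimes a} \otimes x \otimes \delta^{\otimes b} \otimes x' \otimes \delta^{\otimes c}).
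\]
Inserting $\gamma - \delta$ produces telescoping sums:
\begin{equation} \label{eq:telescope}
\mu^1_{\gamma,\delta}(\gamma - \delta) = F(\gamma) - F(\delta), \qquad
\mu^2_{\gamma,\delta,\delta}(\gamma-\delta,x') = \mu^1_{\gamma,\delta}(x') - \mu^1_{\delta,\delta}(x').
\end{equation}
Thus $\gamma-\delta$ is a cocycle in the subcomplex $\scrC \otimes N \subset \scrC_{\gamma\bar\delta}$, and \eqref{eq:equivalence} says that it is exact there. By Lemma \ref{th:words}(ii), the unit lifts to some $k$ with $\mu^1_{\delta,\delta}(k) = 0$. By the $A_\infty$-relations, $x \mapsto (-1)^{|x|}\mu^2_{\gamma,\delta,\delta}(x,k)$ is a chain endomorphism of $\scrC_{\gamma\bar\delta}$. Lemma \ref{th:nakayama} shows that it is a homotopy equivalence over $R$, hence also on $\scrC \otimes N$. By \eqref{eq:telescope}, it takes $\gamma - \delta$ to $-\mu^1_{\gamma,\delta}(k)$. That element represents the image of the unit under the connecting map of
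\[
0 \rightarrow \scrC \otimes N \longrightarrow \scrC_{\gamma\bar\delta} \longrightarrow \scrC \rightarrow 0.
\]
Hence $\gamma - \delta$ is exact in $\scrC \otimes N$ precisely when the unit lifts.
\end{proof}

\subsection{The value of a word}
The following is a homotopical form of Fukaya's cyclic element argument \cite[Proposition 6.6]{fukaya17}.

\begin{lemma} \label{th:exists}
For any word $w$, there is a Maurer--Cartan element $\delta$ such that $w\bar\delta$ is trivial.
\end{lemma}

\begin{proof}
Let $\Lambda$ be obtained from a radial diagram for $w$ by adding an outward ray, with a label $\delta$ still to be determined. We solve the equations $F(\delta) = 0$ and $d_\Lambda k = 0$ together. Modulo $N$, they hold for $\delta = 0$ and $k = e$. Suppose that they hold mod $N^l$, and consider the errors $F = F(\delta)$ and $E = d_\Lambda k$ in $\scrC \otimes N^l/N^{l+1}$. The $A_\infty$-relation $\mu^1_{\delta,\delta}(F(\delta)) = 0$ and Lemma \ref{th:twisted}(ii) give
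\[
dF = 0, \qquad dE = F \cdot e.
\]
Adding $a,b \in \scrC \otimes N^l$ to $\delta,k$ changes $(F,E)$ to $(F - da,\, E + db - a \cdot e)$. Multiplication by $e$ is an isomorphism on cohomology with any coefficients. Hence $F$ is exact, and a first correction makes it zero. After that, $E$ is a cocycle, and a second correction with $da \equiv 0$ makes it zero as well. The corrections converge as $l \rightarrow \infty$.
\end{proof}

If $w\bar\delta$ is trivial, Lemmas \ref{th:words}(iii) and \ref{th:equivalent} show that $w\bar\delta'$ is trivial exactly when $\delta'$ is equivalent to $\delta$. So each word has a well-defined \emph{value} $[w] \in \MC(X;N)$, the class of $\delta$. The value of a one-letter word $\gamma$ is its equivalence class. Parts (i) and (iii) of Lemma \ref{th:words} give the substitution rule
\begin{equation} \label{eq:substitute}
[u] = [\delta] \;\; \Longrightarrow \;\; [v\, u\, v'] = [v\, \delta\, v'] \quad \text{for all words } v,v'.
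\end{equation}

\begin{proposition} \label{th:word-group}
The product $[\gamma_1][\gamma_2] = [\gamma_1\gamma_2]$ makes $\MC(X;N)$ into a group, functorially in $N$. Moreover, $[\gamma_1] \cdots [\gamma_r] = [\gamma_1 \cdots \gamma_r]$ for all $r$.
\end{proposition}

\begin{proof}
By \eqref{eq:substitute}, the product is well-defined, and $[u][v] = [uv]$ for all words. This implies associativity and the last statement. The class $[0]$ is neutral, because rays labeled $0$ can be erased. For the same reason, Lemma \ref{th:words}(i) and (ii) give $[\gamma\bar\gamma] = [\bar\gamma\gamma] = [0]$, so $[\bar\gamma]$ is inverse to $[\gamma]$. Finally, a homomorphism of adic rings takes trivial words to trivial words.
\end{proof}

\subsection{Independence of choices} \label{subsec:independence}
By a \emph{model} $\mathfrak a$, we mean a choice of $(H,J)$ and of Floer data on the associahedra. Points on different lines never collide, so each line of a diagram can use its own model. Likewise, each point of $Z \cup \{\infty\}$ can use its own $(H,J)$, as long as the two ends of a radial diagram use the same one. The proofs of Lemmas \ref{th:twisted}, \ref{th:nakayama}, \ref{th:words} and \ref{th:exists} are unchanged, with continuation maps taking the place of the identity. Lemma \ref{th:equivalent} concerns a single model.

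Consequently, every word has a value $[w]_{\mathfrak a}$ in every model, and \eqref{eq:substitute} holds with different models on the two sides. In particular, if $\delta$ represents $[w]_{\mathfrak a}$, then $[\delta]_{\mathfrak b} = [w]_{\mathfrak b}$. It follows that the maps $[\gamma]_{\mathfrak a} \mapsto [\gamma]_{\mathfrak b}$ are well-defined homomorphisms, compatible with composition, and equal to the identity for $\mathfrak a = \mathfrak b$. These are the canonical isomorphisms in Proposition \ref{th:group}.

\section{Comparison with colored multiplihedra} \label{sec:mww}

We now recall Seidel's product, and show that it agrees with that from Proposition \ref{th:word-group}. This is the only place where multiplihedra appear.

\subsection{The product $\bullet$}
For $\bn = (n_1,\dots,n_r) \neq 0$, the colored multiplihedron $M_{\bn}$ \cite{mau-woodward, mww} compactifies the space of configurations in $\bR$ with $n_k$ points of color $k$, modulo translation. Points of the same color are distinct, while those of different colors may coincide. The orientation is fixed by $\bR^{|\bn|} = (\text{translation}) \times M_{\bn}$. There are two kinds of codimension one faces. Either $j$ points of one color collide, giving $M_{\bn'} \times S_j$; or the configuration drifts apart into $j \geq 2$ \emph{clusters}, giving $S_j \times M_{\bn_1} \times \cdots \times M_{\bn_j}$.

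A point $s$ of color $k$ is regarded as an input at $s + ik \in \bC$. For $|\bn| = 1$ one uses Floer's equation itself, so that $o_{M_{\bn}}$ is the identity. The corners of $M_{\bn}$ are toric rather than ordinary. Properties \ref{th:floer} apply to families with such corners, as is usual in the construction of $A_\infty$-functors \cite{mww}, and as the definition of $\bullet$ requires. After choosing regular Floer data inductively, that definition \cite[Sections 4c and 7e]{seidel} reads
\begin{equation} \label{eq:bullet}
\gamma_1 \bullet \gamma_2 = \sum_{\bn = (n_1,n_2) \neq 0} \epsilon(|\bn|)\, o_{M_{\bn}}(\gamma_1^{\otimes n_1} \otimes \gamma_2^{\otimes n_2}).
\end{equation}
Summing over the contents of a cluster has the effect of replacing it by a single point labeled $\gamma_1 \bullet \gamma_2$, including signs (Section \ref{subsec:sign-cluster}). If we apply \eqref{eq:stokes} to \eqref{eq:bullet}, the collision terms cancel as in Lemma \ref{th:twisted}. What remains is the Maurer--Cartan equation for $\gamma_1 \bullet \gamma_2$.

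\subsection{Rays which become parallel}
The next result, together with Section \ref{sec:group}, proves Proposition \ref{th:group}.

\begin{proposition} \label{th:compare}
$[\gamma_1 \bullet \gamma_2] = [\gamma_1\gamma_2]$.
\end{proposition}

\begin{proof}
Choose a smooth positive function $\chi$ on $\bR^{<0}$, with $\chi(s) = -s$ near $0$ and $\chi(s) = 1$ for $s \leq -1$. Put an input at the origin, and take the lines
\[
L_1 = \{s + i\chi(s) : s<0\}, \qquad L_2 = \{s + 2i\chi(s) : s<0\}, \qquad L_3 = \bR^{>0}.
\]
Orient them by increasing real part, and label them by Maurer--Cartan elements $\gamma_1,\gamma_2,\delta$. Near the origin, this is a radial diagram with word $\gamma_1\gamma_2\bar\delta$. Near $\infty$, the first two lines are parallel.

We compactify the configuration spaces on these lines as follows. For $\rho>1$, consider the open subset where no point has $|\mathrm{re}(z)| = \rho$. The points with $|\mathrm{re}(z)| < \rho$ may collide or escape to $0$, as in Section \ref{subsec:spaces}. The real parts of the other points, together with the origin counted as a point $s_*$ of the third color, give an element of a three-colored multiplihedron. The differences $s - s_*$ extend continuously to that multiplihedron, with values in $[-\infty,\infty]$. We use the open subset where $s - s_* < -\rho$ for the first two colors, and $s - s_* > \rho$ for the remaining points of the third color. These partial compactifications agree on overlaps, and any $|\bn|+1$ values of $\rho$ account for all limits. The result is a compact space $P_{\bn}$, which locally is the product of a manifold with corners and an open subset of a multiplihedron.

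The first two kinds of faces in \eqref{eq:faces} are unchanged. In a face at $\infty$, the cluster containing the origin is again a configuration on our three lines. The $a$ clusters to its left only have the first two colors, and the $b$ clusters to its right only have the third. Such a face is therefore
\begin{equation} \label{eq:new-face}
S_{a+b+1} \times \prod_{k=1}^a M_{\bn_k} \times \prod_{k=1}^b M_{j_k} \times P_{\bn'}, \qquad a+b \geq 1.
\end{equation}
On the two-colored factors $M_{\bn_k}$ we use the Floer data which define $\bullet$. On the one-colored factors $M_j$, $j \geq 2$, we pull back the data from the forgetful map $M_j \rightarrow S_j$. These are regular, and do not depend on the dilation parameter. Hence $o_{M_j} = 0$ for $j \geq 2$, while $o_{M_1}$ is the identity. Extend the data over the $P_{\bn}$ by induction, and define $\Phi$ by \eqref{eq:phi}.

In the sum over the faces \eqref{eq:new-face}, each cluster on the left becomes a point labeled $\gamma = \gamma_1 \bullet \gamma_2$, and each cluster on the right a point labeled $\delta$. Since $S_{a+b+1}$ is the space $Q_{a,b}$ from Example \ref{th:axis}, the proof of Lemma \ref{th:twisted} shows that
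\[
\Phi: \scrC_{\gamma_1\gamma_2\bar\delta} \longrightarrow \scrC_{\gamma\bar\delta}
\]
is a chain map. Modulo $N$, it is homotopic to the identity. For $\delta = \gamma$ the target is trivial, and by Lemma \ref{th:nakayama}, so is the source.
\end{proof}

\section{The $p$-th power} \label{sec:power}

From now on, $N = q\bF_p[q]/q^{p+1}$, and $\gamma = qc + O(q^2)$ is a Maurer--Cartan element. Put $\zeta = e^{2\pi i/p}$, and let $G = \bZ/p$ be generated by the rotation $g(z) = \zeta z$. We first express $[\gamma]^p$ by a family of surfaces over a ball, and then recognize that family.

\subsection{Cancellation}
Let $\Lambda$ consist of the inward rays $\bR^{>0}\zeta^k$, $k = 1,\dots,p$, all labeled $\gamma$. The group $G$ acts on the disjoint union of the spaces $Q_{\bn}$, and on the surfaces over it. Among the multi-indices with $0 < |\bn| \leq p$, only $(1,\dots,1)$ is fixed. Write $K = Q_{1,\dots,1}$. Its interior consists of the configurations $z_k = e^{-s_k}\zeta^k$, where $s$ lies in
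\[
V = \{s \in \bR^p : s_1 + \cdots + s_p = 0\}, \qquad (gs)_{k+1} = s_k.
\]
The only fixed point in $V$ is $0$. The boundary strata of $K$ correspond to ordered partitions of $\{1,\dots,p\}$ into at least two parts, and are permuted freely. Let $D \subset V$ be a closed round ball centered at $0$. Then $G$ acts freely on
\begin{equation} \label{eq:free}
\Big( \coprod_{0 < |\bn| \leq p} Q_{\bn} \Big) \setminus \mathrm{int}(D).
\end{equation}
By making the inductive choices on the quotient, we obtain regular $G$-equivariant Floer data on \eqref{eq:free}, with $\partial D$ counted as a boundary face. Extend them to regular data on $D$ and on the $Q_{\bn}$ with $|\bn| > p$, with no symmetry condition.

\begin{lemma} \label{th:cancel}
For any cocycle $e$ representing the unit, $y = \epsilon(p)\, o_D(c^{\otimes p} \otimes e)$ is a cocycle in $\scrC \otimes \bF_p$, and $[\gamma]^p = [q^p y]$.
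\end{lemma}

\begin{proof}
In \eqref{eq:d}, the terms with $|\bn| > p$ vanish because $N^{p+1} = 0$. The solutions lying over \eqref{eq:free} come in free $G$-orbits. Rotation preserves the labels and the orientations of the rays, and the order in which points are listed does not matter. Hence the $p$ members of an orbit contribute equally, and their sum is zero. Therefore
\[
d_\Lambda x = dx + q^p \epsilon(p)\, o_D(c^{\otimes p} \otimes x).
\]
In particular $d_\Lambda e = q^p y$, which implies $dy = 0$. So $\delta = q^p y$ is a Maurer--Cartan element. Add an outward ray labeled $\delta$, keeping the Floer data for those configurations which have no point on it. Any term containing $\delta$ and another label is zero. The new differential therefore takes $e$ to $q^p(y - y \cdot e)$, which equals $d(q^p b)$ for some $b$. Then $e - q^p b$ is a cocycle, so the word $\gamma \cdots \gamma \bar\delta$ is trivial. Now apply Proposition \ref{th:word-group}.
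\end{proof}

\subsection{The Steenrod operation}
We recall the definition from \cite[Section 4a]{seidel-wilkins}, which follows the sign conventions of \cite{seidel}. Let $\tau$ be multiplication by $\zeta$ on the unit sphere $S^\infty \subset \bC^\infty$. Take $\bC P^1$ with inputs $z_k = \zeta^k$ and output $\infty$. Fix a generic almost complex structure, and generic inhomogeneous terms $\nu_w$, $w \in S^\infty$, subject to $\nu_{\tau w} = g^*\nu_w$. At the marked points, impose incidence with stable and unstable manifolds of a Morse function, whose complex we denote by $\mathit{CM}$. For odd $p$, consider the cell
\[
\Delta = \{w = (w_0,\dots,w_m,0,\dots) \in S^\infty : w_m \geq 0\},
\]
with the complex orientation from $(w_0,\dots,w_{m-1})$. For $p = 2$, let $\Delta$ be a half-circle from $(1,0,\dots)$ to $(-1,0,\dots)$. If $a \in \mathit{CM} \otimes \bF_p$ is a cocycle, the coefficient of $t^m$ (for $p = 2$, of $\theta$) in $\mathit{QSt}_p([a])$ is the class of $o_\Delta(a^{\otimes p})$.

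\begin{lemma} \label{th:degree}
There is a smooth map $\varphi: (D,\partial D) \rightarrow (\Delta,\partial\Delta)$ with $\varphi(gs) = \tau^{-1}\varphi(s)$ on $\partial D$. Its degree is odd for $p = 2$, and congruent to $\epsilon(p)/m!$ mod $p$ for $p>2$.
\end{lemma}

\begin{proof}
For $p = 2$, take a diffeomorphism of intervals. For $p>2$, the coordinates $v_j = \sum_k \zeta^{jk} s_k$, $j = 1,\dots,m$, identify $V$ with $\bC^m$. This preserves orientations (Section \ref{subsec:sign-v}), and $g$ multiplies $v_j$ by $\zeta^j$. After rescaling, $D = \{|v| \leq 1\}$. Choose positive integers $r_j$ with $jr_j \equiv -1$ mod $p$, and let $\varphi(v)$ be the unit vector in the direction of
\[
(v_1^{r_1},\dots,v_m^{r_m},1-|v|^2).
\]
This has the required symmetry on $\partial D$. The only preimage of $(0,\dots,0,1)$ is $v = 0$, where the local degree is $r_1 \cdots r_m \equiv (-1)^m/m!$. Finally, $(-1)^m = \epsilon(p)$.
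\end{proof}

Pull back the $\nu_w$ by $\varphi$. This gives a family over $D$ which is $G$-equivariant over $\partial D$. Denote its operation by $o_\varphi$. For generic $\nu$, the isolated solutions over $\Delta$ lie over regular values of $\varphi$, so that $o_\varphi = \deg(\varphi)\, o_\Delta$. In view of \eqref{eq:xi}, for all $p$ and odd $a$,
\begin{equation} \label{eq:xi-ball}
Q\Xi_p([a]) = \epsilon(p)\, [o_\varphi(a^{\otimes p})].
\end{equation}

\subsection{Symmetric caps}
To compare Lemma \ref{th:cancel} with \eqref{eq:xi-ball}, we will close up the punctures. At $0$ and $\infty$, this has to respect the symmetry. The cap for $0$ is $\bC$, with a Floer output. The cap for $\infty$ is $\bC P^1 \setminus \{0\}$, with a Floer input and a Morse output. Give them rotation-invariant families of almost complex structures, equal to $J$ on the end, and to the structure used for $\mathit{QSt}_p$ near the Morse output.

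Call an inhomogeneous term on a cap \emph{good} if every solution has index $\geq 0$, and every solution with sphere bubbles attached has total index $\geq 2$. This does not require regularity. It is an open condition by Gromov--Floer compactness, since trajectories which split off have nonnegative index. The proof of the next lemma adapts the treatment of multiple covers in \cite{hofer-salamon, fhs}.

\begin{lemma} \label{th:caps}
Both caps admit good $G$-invariant inhomogeneous terms.
\end{lemma}

\begin{proof}
Start with the term from Floer's equation, multiplied by a monotone radial cutoff function. Add a small $G$-invariant perturbation supported in an annulus. By the energy identity, the symplectic area of any solution $u$ is at least $\min H - \max H$ minus a small error, hence greater than $-\kappa$. So $c_1(u) \geq 0$. On the first cap, the index is $|x_{\mathrm{out}}| + 2c_1(u)$, where $|x|$ is the Morse index. Each bubble adds at least $2$, so this case is settled.

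On the second cap, the index is $|x_{\mathrm{out}}| - |x_{\mathrm{in}}| + 2c_1(u)$. Take the perturbation to be generic among invariant ones. Suppose first that $u$ is not $G$-invariant. As $p$ is prime, $u$ differs from each of its nontrivial rotations, which solve the same equation. By unique continuation, there is an open subset of the annulus on which $u(z) \neq u(g^k z)$ for $0<k<p$. Invariant perturbations can be prescribed freely near the graph of $u$ at such a point. The usual transversality argument then shows that $u$ is regular, so its index is nonnegative.

If $u$ is $G$-invariant, write $u(z) = v(z^p)$. Then $v$ solves an equation of the same kind on the quotient, with Hamiltonian $H/p$ and a generic perturbation. The same index formula applies to it, and $c_1(u) = p\,c_1(v)$. Hence
\[
\mathrm{index}(u) = \mathrm{index}(v) + 2(p-1)c_1(v) \geq 0.
\]

Finally, consider a solution with bubbles. Discard all of them except for a simple chain (possibly empty) leading from $u(\infty)$ to the Morse constraint. As usual \cite[Chapter 6]{mcduff-salamon}, the expected dimension of what remains is at most the original total index minus $2$. Simple chains ending on the constraint form a manifold of the expected dimension, which maps to $X$ and does not depend on the perturbation. Using that manifold as the constraint for $u(\infty)$, the preceding two paragraphs show that the expected dimension is nonnegative.
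\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
Let $\iota: \mathit{CM} \rightarrow \scrC$ be a PSS map, defined by a regular cap. Choose a Morse cocycle $a$ with $\iota(a) = c + db$. We may assume that $b = 0$. Indeed, for $h = qb$, equation \eqref{eq:equivalence} can be solved for $\delta = q\iota(a) + O(q^2)$ by iteration. Applying $\mu^1_{\gamma,\delta}$ to that equation, and using \eqref{eq:telescope} and the $A_\infty$-relations, expresses $F(\delta)$ as a sum of terms which contain both $h$ and $F(\delta)$. So $F(\delta) = 0$, and we can replace $\gamma$ by the equivalent element $\delta$.

For each cap in Lemma \ref{th:caps}, choose a convex neighbourhood of the invariant term which consists of good terms, and a regular term in that neighbourhood. The regular terms define a unit cocycle $e$ and a PSS map $\pi: \scrC \rightarrow \mathit{CM}$. Use this $e$ in Lemma \ref{th:cancel}.

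Now attach caps to the family of punctured surfaces over $D$. At each $z_k$ use the cap defining $\iota$, aligned with the $k$-th ray. The solutions counted by $o_D$ have index $1-p$, and lie over finitely many interior points of $D$. At $0$ and $\infty$, use the regular terms over a smaller ball containing those points, and interpolate linearly to the invariant terms near $\partial D$. The resulting family of broken surfaces is $G$-equivariant over $\partial D$.

We connect this family to that in \eqref{eq:xi-ball}, by a family over $[0,1] \times D$. Over $(\lambda,s)$ with $\lambda>0$, take $\bC P^1$ with inputs $z_k = e^{-(1-\lambda)s_k}\zeta^k$ and output $\infty$. Near $\lambda = 0$, the Floer data are obtained by gluing in the caps with long necks. At $\lambda = 1$, they are $\nu_{\varphi(s)}$. Since $G$ acts freely on $[0,1] \times \partial D$, the data extend equivariantly and regularly over that face. Then extend them generically over the interior.

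Consider the one-dimensional moduli spaces for this family, which consist of solutions of index $1-p$. In a limit with $\lambda = 0$, the central component has index $\geq 1-p$, and every cap has index $\geq 0$. All these must be equalities, and there can be no further trajectories or bubbles. The limit therefore lies over one of our finitely many points, where all components are regular and gluing applies. With inputs $a^{\otimes p}$, these ends contribute $\pi(o_D(c^{\otimes p} \otimes e))$. The boundary points at $\lambda = 1$ contribute $o_\varphi(a^{\otimes p})$. Those over $[0,1] \times \partial D$ form free $G$-orbits. They cancel mod $p$, because for odd $p$ the cyclic permutation preserves both the orientation and the Koszul sign. The remaining ends come from breaking of Morse trajectories, and give a coboundary. Hence
\[
[\pi(o_D(c^{\otimes p} \otimes e))] = [o_\varphi(a^{\otimes p})] \in H^{\mathrm{odd}}(X;\bF_p).
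\]
By \eqref{eq:xi-ball}, the cocycle $y$ from Lemma \ref{th:cancel} represents $Q\Xi_p([c])$. The class $[q^p y]$ depends only on the cohomology class of $y$, and by Proposition \ref{th:compare}, the power in that lemma is the one for $\bullet$. \qed

\section{Signs} \label{sec:signs}

We collect the orientation computations used above. Since the listing of points is immaterial, those involved in a degeneration can be put first or last. Throughout, $j$ is the number of such points and $n$ the number of the others. The basic identity is
\begin{equation} \label{eq:epsilon}
\epsilon(j+n) = (-1)^{jn}\epsilon(j)\epsilon(n).
\end{equation}

\subsection{Boundary faces} \label{subsec:sign-faces}
List the colliding points first. Their coordinates are oriented as (position, size, $S_j$), and the outward normal decreases the size. So the face is $(-1)^{jn} P \times S_j$. By \eqref{eq:epsilon}, its contribution to $d\Phi_\Gamma$ is
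\[
\epsilon(n)\, o_P(\mu^j(\gamma^{\otimes j}) \otimes \cdots).
\]
The term where $d$ acts on a label is $(-1)^{n+1}\epsilon(n+1)\, o_P(d\gamma \otimes \cdots)$, which is the same expression for $j = 1$. For $Q$ in place of $P$, both signs are reversed. For a single point on an outward ray, this gives $+F(\delta) \cdot x$, as stated in Lemma \ref{th:twisted}(ii).

For the other faces, list the points of the outer component first. Subscripts now indicate the number of points. The signs are:
\[
\begin{array}{l|c|c|c}
\text{face} & \text{orientation} & \text{Koszul sign} & \text{product with } \epsilon(j+n) \\ \hline
P_n \times Q_j \subset \partial P & (-1)^n & (-1)^{(j-1)n} & \epsilon(n)\epsilon(j) \\
Q_j \times P_n \subset \partial P & -1 & (-1)^{nj} & -\epsilon(j)\epsilon(n) \\
Q_j \times Q_n \subset \partial Q & (-1)^{j-1} & (-1)^{(n-1)j} & -\epsilon(j)\epsilon(n)
\end{array}
\]
In the first row, passing an earlier input $x$ adds the usual sign $(-1)^{|x|}$. Write $d_\Lambda = d + A$. For Maurer--Cartan labels, \eqref{eq:stokes} becomes
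\[
d\Phi = \Phi A - A\Phi + \Phi d, \qquad dA = -A^2 - Ad,
\]
which is Lemma \ref{th:twisted}(i).

\subsection{The real axis} \label{subsec:sign-axis}
List the points of Example \ref{th:axis} from left to right. Moving the coordinate of the origin to the front gives $(-1)^a$, and the action defining $Q_{a,b}$ contracts instead of dilating. Hence $Q_{a,b} = (-1)^{a+1}S_{a+b+1}$. Moving $x$ past $\delta^{\otimes b}$ gives $(-1)^{b|x|}$. On the other hand, the sign in \eqref{eq:mu} for $\gamma^{\otimes a} \otimes x \otimes \delta^{\otimes b}$ is $(-1)^{a+b|x|}\epsilon(a+b)$. Therefore $d_\Lambda = -\mu^1_{\gamma,\delta}$.

\subsection{Clusters} \label{subsec:sign-cluster}
The coordinates of a cluster, listed first, are oriented as (position, $M$). Moving $M$ past the other points gives $(-1)^{(j-1)n}$, and
\[
(-1)^{(j-1)n}\epsilon(j+n) = \epsilon(n+1)\epsilon(j).
\]
The first factor on the right is the sign for the configuration in which the cluster has become one point. The second is the sign in \eqref{eq:bullet}. The new label is odd, so the step can be repeated for each cluster. Afterwards, \eqref{eq:new-face} is covered by the second row of the table. For the faces of $M_{\bn}$ itself, one is left with the product of a dilation parameter and an associahedron, where dilation points outwards. This gives $d\gamma = \sum_{j \geq 2} \mu^j(\gamma^{\otimes j})$ for $\gamma = \gamma_1 \bullet \gamma_2$.

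\subsection{The orientation of $V$} \label{subsec:sign-v}
By definition, $\bR^p = \bR(1,\dots,1) \times V$ as oriented spaces. Put $\vartheta_k = 2\pi k/p$. The map $s \mapsto (\sum_k s_k, \mathrm{re}\,v_1, \mathrm{im}\,v_1, \dots, \mathrm{re}\,v_m, \mathrm{im}\,v_m)$ has determinant
\[
\det\big(1,\cos\vartheta_k,\sin\vartheta_k,\dots,\cos m\vartheta_k,\sin m\vartheta_k\big)_{k=1,\dots,p}
= 2^{2m^2} \prod_{k<l} \sin\frac{\vartheta_l - \vartheta_k}{2}.
\]
This is Vandermonde's formula, after passing to the columns $e^{ij\vartheta_k}$, $-m \leq j \leq m$. Every factor is positive, as needed in Lemma \ref{th:degree}.

\begin{thebibliography}{99}

\bibitem{agv} M.~Abouzaid, Y.~Groman, and U.~Varolgunes. Framed $E_2$ structures in Floer theory. arXiv:2210.11027.

\bibitem{cohen} F.~Cohen. The homology of $\mathcal{C}_{n+1}$-spaces, $n \geq 0$. In \emph{The homology of iterated loop spaces}, Lecture Notes in Math. 533. Springer, 1976.

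\bibitem{fhs} A.~Floer, H.~Hofer, and D.~Salamon. Transversality in elliptic Morse theory for the symplectic action. \emph{Duke Math. J.} 80 (1995), 251--292.

\bibitem{fukaya97} K.~Fukaya. Morse homotopy and its quantization. In \emph{Geometric topology (Athens, GA, 1993)}. Amer. Math. Soc., 1997.

\bibitem{fukaya17} K.~Fukaya. Unobstructed immersed Lagrangian correspondence and filtered $A_\infty$ functor. arXiv:1706.02131.

\bibitem{gerstenhaber-voronov} M.~Gerstenhaber and A.~Voronov. Homotopy $G$-algebras and moduli space operad. \emph{Internat. Math. Res. Notices} (1995), 141--153.

\bibitem{hofer-salamon} H.~Hofer and D.~Salamon. Floer homology and Novikov rings. In \emph{The Floer memorial volume}. Birkh\"auser, 1995.

\bibitem{mau} S.~Ma'u. Quilted strips, graph associahedra, and $A_\infty$ $n$-modules. arXiv:1007.4620.

\bibitem{mww} S.~Ma'u, K.~Wehrheim, and C.~Woodward. $A_\infty$ functors for Lagrangian correspondences. \emph{Selecta Math.} 24 (2018), 1913--2002.

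\bibitem{mau-woodward} S.~Ma'u and C.~Woodward. Geometric realizations of the multiplihedra. \emph{Compos. Math.} 146 (2010), 1002--1028.

\bibitem{mcduff-salamon} D.~McDuff and D.~Salamon. \emph{$J$-holomorphic curves and symplectic topology}. Amer. Math. Soc., 2004.

\bibitem{pss} S.~Piunikhin, D.~Salamon, and M.~Schwarz. Symplectic Floer--Donaldson theory and quantum cohomology. In \emph{Contact and symplectic geometry}. Cambridge Univ. Press, 1996.

\bibitem{seidel-book} P.~Seidel. \emph{Fukaya categories and Picard--Lefschetz theory}. European Math. Soc., 2008.

\bibitem{seidel} P.~Seidel. Formal groups and quantum cohomology. \emph{Geom. Topol.} 27 (2023), 2937--3060. Numbering follows arXiv:1910.08990.

\bibitem{seidel26} P.~Seidel. $P$-curvature from a TQFT viewpoint. arXiv:2611.07943.

\bibitem{seidel-wilkins} P.~Seidel and N.~Wilkins. Covariant constancy of quantum Steenrod operations. \emph{J. Fixed Point Theory Appl.} 24 (2022). arXiv:2102.06432.

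\bibitem{tourtchine} V.~Tourtchine. Dyer--Lashof--Cohen operations in Hochschild cohomology. \emph{Algebr. Geom. Topol.} 6 (2006), 875--894.

\bibitem{wilkins} N.~Wilkins. A construction of the quantum Steenrod squares and their algebraic relations. \emph{Geom. Topol.} 24 (2020), 885--970.

\end{thebibliography}

\end{document}
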